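\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}\newcommand{\fa}{\mathfrak a}
\newcommand{\tg}{\tilde{\mathfrak g}}\newcommand{\tn}{\tilde{\mathfrak n}}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}\newcommand{\bv}{\mathbf v}
\newcommand{\tf}{\mathsf f}\newcommand{\kk}{\mathsf k}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\GSp}{\mathrm{GSp}}
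\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\st}{\mathrm{st}}
\newcommand{\bs}{\backslash}\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[An Ichino--Ikeda formula]{An Ichino--Ikeda formula for distinguished polarised strongly tempered hyperspherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loh showed that the periods of several families of distinguished polarised strongly tempered hyperspherical varieties are Eulerian, and computed their unramified factors. We treat all families in the classification and all places. For a tempered generic representation, the local zeta integral converges for $\re s>0$, does not vanish, and its squared absolute value at $s=1/2$ is the local relative character. This gives an exact Ichino--Ikeda formula. The period conjecture of Ben-Zvi, Sakellaridis and Venkatesh for these varieties is therefore equivalent to the Lapid--Mao conjecture, and it holds for products of general linear groups. A single wall-crossing argument unfolds all the integrals, globally and locally.
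\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Relative Langlands duality and central $L$-values}
Let $k$ be a number field, $\A$ its adeles and $\psi$ a non-trivial character of $\A/k$. Let $\cD=(G,H,\rho_H,\iota)$ be a split strongly tempered hyperspherical quadruple whose dual is the distinguished polarised quadruple $(G^\vee,G^\vee,\tau\oplus\tau^\vee,1)$. The indecomposable ones were determined by Mao, Wan and Zhang \cite{MWZ} and are listed in \cite[Tables 2 and 3]{Loh}.

The conjecture of Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} expresses the square of the period of $\cD$ through $L(1/2,\pi,\tau\oplus\tau^\vee)/L(1,\pi,\mathrm{Ad})$. At the ramified and archimedean places the predicted factor is an integral of matrix coefficients \cite[\S1]{MWZ}. For the families in his Table 1, Loh \cite[Theorem 1.1]{Loh} proved that in a right half-plane the period is $L^S(s,\pi,\tau)$ times finitely many local integrals. His theorem does not say whether these are non-zero, whether they are defined at $s=1/2$, or how they compare with the predicted factors. We answer these three questions.

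\subsubsection{Period invariant}
Multiplying $G$ by a split torus, we assume that the centre of $G^\vee$ acts by independent characters on the irreducible summands $\tau_j$ of $\tau$. Let $\chi_j\in X^*(G)\otimes\mathbb Q$ be a central cocharacter of $G^\vee$ with weight $\delta_{ij}$ on $\tau_i$. For $s=(s_j)$ put
\[
|g|^s=\prod_j|\chi_j(g)|^{s_j},\qquad L(s,\pi,\tau)=\prod_jL(s_j,\pi,\tau_j).
\]
A number in place of $s$, or an inequality for $s$, refers to every coordinate.

Let $U$ be the unipotent group attached to $\iota$ and $R=H\ltimes U$. Let $\omega$ be the Weil representation of $R$ and $\theta$ the theta functional (\S\ref{s:slice}). With $[R]=R(k)\bs R(\A)$ and the Tamagawa measure, the period of a cusp form is
\begin{equation}\label{e:P}
\cP_\cD(\varphi,s;\Phi)=\int_{[R]}\varphi(r)\,\theta(\omega(r)\Phi)\,|r|^{s-1/2}\,dr.
\end{equation}
It is regularised along the centre in \S\ref{s:reg}, which amounts to using mirabolic Eisenstein series as in \cite{Loh}. In \S\ref{s:kostant} we construct a Whittaker datum $(N,\psi_N)$, a subgroup $N_R\subset R$ and a linear form $\ell$ on $\omega$. The word generic refers to this datum. The zeta integral of a Whittaker function, local or adelic, is
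\[
\cZ(W,s;\Phi)=\int_{N_R\bs R}W(r)\,\ell(\omega(r)\Phi)\,|r|^{s-1/2}\,dr.
\]

\subsubsection{Local relative characters}
Let $F=k_\nu$, and let $\pi_\nu$ be an irreducible tempered representation of $G(F)$. For smooth vectors put
\begin{align*}
\mathcal I_\nu(\varphi)&=\int^*_{N(F)}\langle\pi_\nu(n)\varphi,\varphi\rangle\,\psi_N(n)^{-1}dn,\\
\alpha_\nu(\varphi,\Phi)&=\int^*_{R(F)}\langle\pi_\nu(r)\varphi,\varphi\rangle\,\langle\omega(r)\Phi,\Phi\rangle\,dr.
\end{align*}
The star denotes the usual regularisation. The integral, viewed as a linear form on $C_c^\infty(G(F))$, is extended by continuity to the weak Harish-Chandra Schwartz space $\mathcal C^w(G(F))$, which contains the tempered matrix coefficients. For $\alpha_\nu$, the existence of this extension is part of our theorem.

The form $\mathcal I_\nu$ is that of Lapid and Mao. It is non-negative, and it is non-zero exactly when $\pi_\nu$ is generic \cite[\S2]{LM}, \cite[\S6.3]{SV}. In that case we normalise the Whittaker model by $|W_\varphi(1)|^2=\mathcal I_\nu(\varphi)$. Local measures come from $k$-rational gauge forms and $\psi$-self-dual measures. The gauge form on $R$ is fixed in Proposition \ref{p:local}.

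Let $\pi$ be a unitary cuspidal representation. Let $S$ contain the archimedean places, the ramified places of $\pi$, and a finite set depending only on $\cD$, $\psi$ and the choices made below. We use decomposable data $\varphi,\Phi$ which are normalised and unramified outside $S$. If $\pi$ is globally generic and tempered at the places in $S$, uniqueness of Whittaker models defines $C^S_\pi>0$ by
\[
|W_\varphi(1)|^2=C^S_\pi\prod_{\nu\in S}\mathcal I_\nu(\varphi_\nu).
\]
Here $W_\varphi$ is the global Whittaker function, and Petersson norms use the probability measure on $G(k)\bs G(\A)^1$. Put $\Delta^S_G(s)=\prod_d\zeta_k^S(s+d-1)$, where $d$ runs over the degrees of $G$. Let $\Delta^S_H$ be the leading coefficient of $\Delta_H^S(s)$ at $s=1$.

\subsection{Main result}
We call $(\cD,\tau)$ \emph{admissible} if it satisfies four conditions on weights and dimensions (Definition \ref{d:adm}). Every row of \cite[Tables 2 and 3]{Loh}, and hence of \cite[Table 1]{Loh}, is admissible, with centres normalised as in Appendix \ref{s:app}.

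\begin{thm}\label{t:main}
Let $(\cD,\tau)$ be admissible.
\begin{enumerate}
\item[(a)] Let $\pi$ be a unitary cuspidal representation, with any central character. Then $\cP_\cD(\varphi,s;\Phi)$ is meromorphic in $s$ and holomorphic on $\re s=1/2$. It vanishes if $\pi$ is not globally generic. Otherwise, for $\re s\gg0$,
\[
\cP_\cD(\varphi,s;\Phi)=(\Delta^S_H)^{-1}L^S(s,\pi,\tau)\prod_{\nu\in S}\cZ(W_\nu,s;\Phi_\nu),
\]
where $W_\varphi=\prod_\nu W_\nu$ and $W_\nu(1)=1$ for $\nu\notin S$.
\item[(b)] Let $\nu$ be any place and $\pi_\nu$ irreducible and tempered. Then $\alpha_\nu$ is defined, and it is non-zero if and only if $\pi_\nu$ is generic. In that case $\cZ(W,s;\Phi)$ converges absolutely for $\re s>0$, for each such $s$ it is non-zero for some $W$ and $\Phi$, and
\[
\alpha_\nu(\varphi,\Phi)=|\cZ(W_\varphi,1/2;\Phi)|^2.
\]
\item[(c)] If $\pi$ is globally generic and tempered at the places in $S$, then $L^S(s,\pi,\tau)$ is meromorphic for $\re s>0$ and holomorphic at $s=1/2$, and
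\[
|\cP_\cD(\varphi,1/2;\Phi)|^2=\frac{C^S_\pi}{(\Delta^S_H)^2}\,L^S(1/2,\pi,\tau\oplus\tau^\vee)\prod_{\nu\in S}\alpha_\nu(\varphi_\nu,\Phi_\nu).
\]
\end{enumerate}
\end{thm}

Lapid and Mao \cite{LM} conjecture that, for $\pi$ in the generic cuspidal spectrum,
\begin{equation}\label{e:LM}
C^S_\pi=\frac1{|\mathcal S_\pi|}\,\frac{\Delta^S_G(s)}{L^S(s,\pi,\mathrm{Ad})}\Big|_{s=1},
\end{equation}
where $\mathcal S_\pi$ is the component group of the parameter. They prove this for $\GL_n$, where $\mathcal S_\pi=1$ \cite[\S4]{LM}.

\begin{cor}\label{c:main}
Let $(\cD,\tau)$ be admissible, and let $\pi$ be cuspidal and tempered at every place.
\begin{enumerate}
\item[(a)] The period at $s=1/2$ is non-zero on $\pi\otimes\omega$ if and only if $\pi$ is globally generic and $L^S(1/2,\pi,\tau)\ne0$.
\item[(b)] For globally generic $\pi$, the formula
\[
|\cP_\cD(\varphi,1/2;\Phi)|^2=\frac{L^S(1/2,\pi,\tau\oplus\tau^\vee)}{|\mathcal S_\pi|\,(\Delta^S_H)^2}\,\frac{\Delta^S_G(s)}{L^S(s,\pi,\mathrm{Ad})}\Big|_{s=1}\prod_{\nu\in S}\alpha_\nu(\varphi_\nu,\Phi_\nu)
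\]
holds for all the unitary twists $\pi|\cdot|^{iu}$ if and only if \eqref{e:LM} holds for $\pi$. In particular, it holds when $G$ is a product of general linear groups.
\end{enumerate}
\end{cor}

We do not prove new cases of \eqref{e:LM}. For the other groups the constant $C_\pi^S$ is not evaluated here; see \cite{FM,LMM} for further known cases.

\subsection{Organisation of the paper}
Section \ref{s:geom} stratifies the hyperspherical variety in a way that depends on a parameter $t\ge0$. Section \ref{s:prel} contains the estimates. In Section \ref{s:global} we write the period as a sum over strata and let $t$ tend to infinity, so that only the Whittaker term survives. Section \ref{s:unr} is the unramified computation. Section \ref{s:local} repeats the deformation over a local field and completes the proofs. Earlier work is compared in Section \ref{s:rel}, and admissibility is checked in Appendix \ref{s:app}.

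\section{Hyperspherical varieties}\label{s:geom}

\subsection{The slice and its gradings}\label{s:slice}
We allow $H\to G$ to have finite kernel. Let $(e,h,f)$ be the triple of $\iota$, let $\g_i$ be the eigenspaces of $h$, and let $U=\exp\g_{\ge1}$. Fix split maximal tori $T_H\to T_G$ with $h\in X_*(T_G)$. Fix an invariant form $\kappa$ on $\g$ which is the Killing form on $[\g,\g]$ and is rational and positive definite on $X_*(T_G)$. It identifies $\fa=X_*(T_H)\otimes\R$ with its dual, and $h\perp\fa$. Put $\chi=\sum_j\chi_j$, viewed as a central element of $\fa$.

The space $V=\rho_H\oplus\g_1$ is symplectic, with the form $\kappa(f,[\cdot,\cdot])$ on $\g_1$. Let $\mathcal H(V)$ be its Heisenberg group. The map $\exp X\mapsto(X_1,\kappa(f,X_2))$ on $U$ extends to $R\to\mathrm{Sp}(V)\ltimes\mathcal H(V)$. Thus the unimodular group $R$ acts on $V^*$ by affine maps, with a moment map $\mu:V^*\to\fr^*$ whose components $\mu_Y$ have degree at most two.

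As in \cite{Loh}, the metaplectic cover splits over $H$, and $\omega$ is the resulting smooth unitary representation of $R\ltimes\mathcal H(V)$. We normalise the splitting as follows (see Appendix \ref{s:app}). If $I$ is a $T_H$-stable Lagrangian, then in the model $\mathcal S(I^*)$
\begin{equation}\label{e:torus}
\omega(a)\Phi(w)=|\det(a|I)|^{1/2}\Phi(a^{-1}w),\qquad a\in T_H.
\end{equation}

Put $\tg=\g\oplus V$ and
\[
\cE=\{\xi=(\eta,w)\in\tg^*:\eta|_\fr+\mu(w)=0\},\qquad E=\rho_H^*\oplus(\g^e\cap\h^\perp).
\]
The action map $U\times(f+\g^e)\to f+\g_{\ge-1}$ is an isomorphism \cite[Lemma 2.1]{GG}. It gives an $H$-equivariant embedding $E\subset\cE$ with $\cE=R\times^HE=U\times E$. The hyperspherical variety is $G\times^HE$. We give $\rho_H^*$ degree $1$ and $\g^e\cap\g_i$ degree $i+2$.

For $x\in\fa$, grade $\g$ and $\fr$ by $h+x$, and grade $V$ by $1+x$. We write $\tg_x(j)$, $\tg_x(\ge j)$, and so on, for the graded pieces, and $R_x(\ge j)$, $U_x(<0)$, and so on, for the corresponding connected groups. Put
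\[
Q_x=R_x(\ge0),\quad P_x=Q_x\cap H,\quad H_x=Z_H(x),\quad \tn_x=\tg_x(\ge2).
\]
The group of $\tn_x$ is $\tilde N_x=N_x\times I_x\subset G\times\mathcal H(V)$, where $I_x=V_x(\ge2)$ is isotropic.

Give $\tg_x(j)^*$ the $x$-weight $2-j$. Let $\cE_x$ and $\cE_x^+$ be the subsets of $\cE$ of $x$-weight $0$ and of $x$-weights $\ge0$. A vector of $E$ of degree $d$ and $T_H$-weight $-\beta$ has $x$-weight $d-\beta(x)$. In the evident notation,
\[
\cE_x=U_x(0)\times E_x,\qquad \cE_x^+=U_x(\ge0)\times E_x^+.
\]
The group $Q_x$ acts on $\cE_x$ through $R_x(0)$, compatibly with the projection $\cE_x^+\to\cE_x$.

\begin{definition}\label{d:adm}
The pair $(\cD,\tau)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(D1)] $X_*(T_H)$ has a basis $(\lambda_i)$ lying in a closed Weyl chamber of $G$, such that $\operatorname{Sym}\tau=\bigoplus_{\lambda\in\Lambda^+}V_\lambda$ with $\Lambda^+=\sum\mathbb Z_{\ge0}\lambda_i$. Here $V_\lambda$ is the irreducible representation of $G^\vee$ with extremal weight $\lambda$.
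\item[(D2)] Let $(\beta_i)$ be the dual basis. There are non-zero $v_i\in E(k)$ of weight $-\beta_i$, homogeneous of some degree $d_i$. We put $v_0=\sum v_i$ and $z=\sum d_i\lambda_i$.
\item[(D3)] $\dim E=\dim H+\operatorname{rank}G$.
\item[(D4)] $[E]-[\h]=\chi$, where $[X]$ is the sum of the $T_H$-weights of $X$ that are positive on $z$.
\end{enumerate}
\end{definition}

We assume admissibility from now on. Note that $\chi(\lambda_i)>0$, since this is the degree of $V_{\lambda_i}$ in $\operatorname{Sym}\tau$. By (D1), $z$ is regular in $H$. Dominance in $\fa$ refers to the Borel subgroup $P_z$.

\subsection{A family of stratifications}
For $t\ge0$, let $E_x^t$ be the set of $v\in E_x$ with the following property. For every $m\in H_x$, the vector $t\chi-x$ lies in the cone spanned by those $\beta$ for which $mv$ has a non-zero component of weight $-\beta$. Put $\cE_x^t=U_x(0)\times E_x^t$. Let $E_x^{t,+}\subset E_x^+$ and $\cE_x^{t,+}\subset\cE_x^+$ be the preimages of these sets. Let $\Sigma_t$ be the set of dominant $x$ with $E_x^t\ne\emptyset$.

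The next lemma is a form of the instability theory of Kempf and Hesselink \cite{Ke,He}.

\begin{lem}\label{l:strat}
The set $\Sigma_t$ is finite, and $E_x^t$ is open in $E_x$. Let $K\supset k$ be a field.
\begin{enumerate}
\item[(a)] $\cE(K)$ is the disjoint union of the sets $\gamma^{-1}\cE_x^{t,+}(K)$, for $x\in\Sigma_t$ and $\gamma\in Q_x(K)\bs R(K)$.
\item[(b)] If $t'$ is close to $t$, each $x'\in\Sigma_{t'}$ lies within $|t-t'|\|\chi\|$ of a unique $x\in\Sigma_t$. We write $x'\to x$. Then $Q_{x'}\subset Q_x$ and $\tg_x(>2)\subset\tn_{x'}\subset\tn_x$. The set $\cE_x^t(K)$ is the disjoint union of the sets $\gamma^{-1}(\cE_x\cap\cE_{x'}^{t',+})(K)$, for $x'\to x$ and $\gamma\in Q_{x'}(K)\bs Q_x(K)$ represented in $R_x(0)(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cB$ be the vectorial building of $H$ over $\bar K$. It is the union of the conjugates of $\fa$, called apartments, with $px$ identified with $x$ for $p\in P_x$. Any two points lie in an apartment, and $\chi$ lies in every apartment.

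For $v\in E$ put $\cB(v)=\{gx:g^{-1}v\in E_x^+\}$. Its intersection with $\fa$ is the convex polyhedron defined by the inequalities $\beta(x)\le d$, one for each non-zero component of $v$. Only finitely many polyhedra arise in this way, and each contains $0$. Hence $\cB(v)$ has a unique point $x_t(v)$ nearest to $t\chi$, and these points lie in finitely many $H$-orbits.

The apartments through $x$ are the $P_x$-conjugates of $\fa$. The Lagrange condition for a nearest point therefore says that $x_t(v)=x$ if and only if $v\in E_x^{t,+}$. If $v\in E(K)$, then $x_t(v)$ is Galois invariant by uniqueness, so it is $H(K)$-conjugate to a point of $\Sigma_t$. This proves the analogue of (a) for $H$ and $E$, and (a) follows since $\cE=R\times^HE$. The complement of $E_x^t$ is a finite union of $H_x$-saturations of subspaces stable under parabolic subgroups, so it is closed.

Place $x_t(v)$ and $x_{t'}(v)$ in one apartment. They are projections onto the same convex set, so their distance is at most $|t-t'|\|\chi\|$. For $t'$ near $t$, the second point therefore determines the first, and every strict inequality between a degree and $0$ or $2$ at the first point persists at the second. This gives the inclusions in (b), and also $\cE_{x'}^{t',+}\subset\cE_x^{t,+}$. Now compare (a) for $t$ and for $t'$, and intersect with $\cE_x$.
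\end{proof}

\subsection{The Whittaker stratum}\label{s:kostant}
Let $\xi_0=(\eta_0,w_0)\in\cE_z$ be the point $v_0$. Put $N=N_z$, $N_R=R_z(\ge2)$ and $\psi_N=\psi\circ\eta_0\circ\log$.

\begin{prop}\label{p:kostant}
\begin{enumerate}
\item[(a)] $N$ is a maximal unipotent subgroup of $G$, the character $\psi_N$ is generic, and $\Lambda^+$ is dominant for $N$. The $z$-degrees of $\tg$ are even, and $I_z$ is Lagrangian. Moreover $Q_z=T_HN_R$, the space $\cE_z$ is spanned by the $v_i$, and $\xi_0$ has finite stabiliser in $R$.
\item[(b)] For large $t$ we have $z\in\Sigma_t$ and $\cE_z^t=T_H\xi_0$, and the stratum of $z$ is dense. Every other $x\in\Sigma_t$ satisfies $\|x\|\gg t$.
\end{enumerate}
\end{prop}

\begin{proof}
We use King's criterion \cite{Ki}. A point $v$ is $\chi$-semistable (resp.\ stable) if and only if $\chi(\lambda)\le0$ (resp.\ $<0$) for each non-trivial cocharacter $\lambda$ for which $\lim_{a\to0}\lambda(a)v$ exists.

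Let $v\in v_0+E_z(>0)$. Any $\lambda$ is equivalent in $\cB$ to a $P_z$-conjugate of some $\lambda'\in\fa$, and every $P_z$-conjugate of $v$ has non-zero components of all the weights $-\beta_i$. So the existence of the limit forces $\beta_i(\lambda')\le0$ for all $i$, whence $\chi(\lambda)<0$. Thus $v$ is stable. In particular $\xi_0$ has finite stabiliser.

The projection $\cE\to\g^*$ induces a map
\begin{equation}\label{e:normal}
E/\h v_0=T_{\xi_0}\cE/\fr\xi_0\longrightarrow\g^*/\g\eta_0.
\end{equation}
Suppose that $X\in\g$ centralises $\eta_0$ and annihilates the image. Since $\fr^\perp\subset T_{\xi_0}\cE$, we have $X\in\fr$, and then $d\mu_X(w_0)=0$. So $X$ fixes $\xi_0$, and $X=0$. Thus \eqref{e:normal} is onto. By (D3) its source has dimension $\operatorname{rank}G$. Hence $\eta_0$ is regular and \eqref{e:normal} is bijective.

As $\eta_0\in\g_z(2)^*$, it is regular nilpotent, and $h+z$ agrees modulo the centre with the semisimple element of a principal triple through it. This proves the claims on $N$, $\psi_N$ and $Q_z$. The $T_H$-weights occurring in $\eta_0$ have the form $0$, $-\beta_i$ or $-\beta_i-\beta_j$. So the simple roots of $N$ are non-negative on $\Lambda^+$.

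By Kostant \cite{Ko}, the target of \eqref{e:normal} is the tangent space at $0$ of $\mathfrak c=\g^*/\!\!/G$, and its $z$-weights are positive and even. Therefore $E$ has even $z$-weights and $E_z=\mathfrak t_Hv_0$. So $V$ has even degrees, and $I_z$ is Lagrangian because $V_z(j)$ is dual to $V_z(2-j)$. This proves (a).

Let $C$ be a graded complement of $\h v_0$ in $E$, and put $\mathcal K=v_0+C$. The map $\mathcal K\to\mathfrak c$ is equivariant for contracting actions of $\mathbb G_m$ and is \'etale at $v_0$, so it is an isomorphism. The points of $\mathcal K$ are stable, and $H\mathcal K$ is dense in $E$. Hence $\mathcal K$ defines a section of $E^{ss}/\!\!/H\to\mathfrak c$ with dense image. A section is closed, and the fibre of the quotient map through a stable point is one orbit. Thus $E^{ss}=H\mathcal K$.

For large $t$, the vector $t\chi-z$ is a positive combination of all the $\beta_i$. So $E_z^t=T_Hv_0$, and the stratum of $z$ contains $E^{ss}$. If $v\notin E^{ss}$, then $\cB(v)$ contains a ray from $0$ on which $\chi>0$. There are only finitely many polyhedra, so $\|x_t(v)-t\chi\|\le(1-c)t\|\chi\|$ for a constant $c>0$. This proves (b).
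\end{proof}

We realise $\omega$ on $\mathcal S(I_z^*)$ and put $\ell(\Phi)=\Phi(w_0)$.

\section{Preliminaries}\label{s:prel}

\subsection{Degenerate Whittaker functionals}
An element $\xi=(\eta,w)\in\tg_x(2)^*$ defines a character $\psi_\xi=\psi\circ\xi\circ\log$ of $\tilde N_x$. A \emph{$\xi$-functional} is a continuous linear form on $\Pi\otimes\omega$ that transforms under $\tilde N_x$ by $\psi_\xi$, where $\Pi$ is a smooth representation of $G$, local or adelic. The group $R$ acts diagonally on $\Pi\otimes\omega$. Put $m(\xi)=\eta|_\fr+\mu(w)$. This lies in $\fr_x(2)^*$, and it vanishes exactly when $\xi\in\cE_x$.

\begin{lem}\label{l:weil}
For $Y\in\fr_x(\ge2)$, the function $\mu_Y$ is constant on $w+I_x^\perp$. A $\xi$-functional transforms under $\exp Y$ by $\psi(m(\xi)(Y))$.
\end{lem}

\begin{proof}
By homogeneity, each monomial of $\mu_Y$ either has a factor in $V_x(>2)$ or has all its factors in $V_x(2)$. This gives the first claim. After conjugation by $\mathcal H(V)$ we may take $w=0$. Then $\mu_Y-\mu_Y(0)\in I_x\cdot V+I_x$. In the Schr\"odinger model, unipotent elements with such Hamiltonians act trivially on the $I_x$-coinvariants.
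\end{proof}

\subsection{Estimates}
Over $F=k_\nu$, let $\|\cdot\|\ge1$ denote the usual algebraic norms. Adelic norms are products of local ones. With a good maximal compact subgroup $K_H$ we have $R=Q_x\,U_x(<0)\,K_H$. For $\xi\in\cE_x$ put
\[
d(r,\xi)=\max\{1,\operatorname{dist}(0,\,r^{-1}(\xi+\tn_x^\perp))\}.
\]
Then $d(qr,\xi)=d(r,q^{-1}\xi)$ for $q\in Q_x$. The following lemma takes the place of the root exchanges.

\begin{lem}\label{l:est}
\begin{enumerate}
\item[(a)] For $u\in U_x(<0)$, $\kk\in K_H$ and $\xi\in\cE_x$ we have $\|u\|\,\|\xi\|\le C_\nu\,d(u\kk,\xi)^C$. Here $C$ is independent of $\nu$, and $C_\nu=1$ for almost all $\nu$.
\item[(b)] Let $\cL$ be a $\xi$-functional. If $\nu$ is finite, then $\cL(r\bv)=0$ unless $d(r,\xi)\le C_\bv$. For almost all $\nu$ we may take $C_\bv=1$ for unramified $\bv$. If $\nu$ is archimedean, then for every $B$ there are finitely many differential operators $D_i$, independent of $r$ and $\xi$, with
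\[
|\cL(r\bv)|\le d(r,\xi)^{-B}\sum_i|\cL(rD_i\bv)|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Clearly $\|\xi\|\ll\|u\|^Cd(u\kk,\xi)$, so it is enough to bound $u$. Take $\epsilon>0$ small and $x'=(1-\epsilon)x$. Let $P$ and $P_0$ be the parabolic subgroups of $G$ defined by $h+x'$ and by $h+\epsilon x$. Both have the Levi subgroup $L=Z_G(h,x)$, and $u\in N_{P_0}\cap\bar N_P$.

The projection of $\xi+\tn_x^\perp$ to $\g^*$ lies in $-\kappa(f,\cdot)+\operatorname{Lie}(N_{x'})^\perp$. If $l$ is the Levi component of $u$ in the Iwasawa decomposition for $P$, it follows that $d(u\kk,\xi)\gg\|l^{-1}f\|$. The polynomial
\[
p(Y)=\prod_{j\ge1}\det(\operatorname{ad}(Y)^j:\g_j\to\g_{-j})^j
\]
on $\g_{-2}$ satisfies $|p(l^{-1}f)|=e^{\kappa(h,H_P(u))}|p(f)|\ne0$.

By positivity of the orthogonal family of Iwasawa projections (see \cite{Ar}), $H_P(u)=H_P(u)-H_{P_0}(u)$ is a non-negative combination of the projections of the coroots in $N_{P_0}\cap\bar N_P$. All these roots are positive on $h$. Hence $\kappa(h,H_P(u))\gg\|H_P(u)\|$. Finally, the orbit map of $\bar N_P$ on a highest weight vector for $P$ is a closed embedding, so $\log\|u\|\ll\|H_P(u)\|+O(1)$. Every step comes from polynomial identities over $k$, which gives the uniformity in $\nu$.

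(b) By duality there is a unit vector $Y\in\tg$ which is constant on $r^{-1}(\xi+\tn_x^\perp)$, with a value $c$ whose size is the distance of this space from $0$. Then $\cL(r\exp(aY)\bv)=\psi(ac)\cL(r\bv)$ for $a\in F$. Use the invariance of $\bv$ at a finite place, and differentiate at an archimedean place.
\end{proof}

We shall use the following observation twice. Suppose that finitely many rational linear forms $\beta$ span the dual of a Euclidean space. Then for each $x\ne0$ there is a rational $\lambda\ne0$, taken from a fixed finite set, such that
\begin{equation}\label{e:ray}
\pm\beta(\lambda)>0\quad\Longrightarrow\quad\pm\beta(x)\gg\|x\|.
\end{equation}
Indeed, write $x$ as a non-negative combination of the edges of a closed chamber containing it, and take the edge with the largest coefficient.

\section{The global period integrals and their unfolding}\label{s:global}

\subsection{Wall-crossing}
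Let $\varphi$ be a Schwartz function on $[G]$. For $\xi\in\tg_x(2)^*(k)$ put
\[
\cF_{x,\xi}(r)=\int_{[N_x]}\int_{[I_x]}\varphi(nr)\,\theta(\omega(v)\omega(r)\Phi)\,\psi_\xi(n,v)^{-1}dv\,dn.
\]
Then $\cF_{x,\gamma\xi}(\gamma r)=\cF_{x,\xi}(r)$ for $\gamma\in Q_x(k)$. Define
\[
J(t)=\sum_{x\in\Sigma_t}\int_{Q_x(k)\bs R(\A)}\ \sum_{\xi\in\cE_x^t(k)}\cF_{x,\xi}(r)\,dr.
\]

\begin{prop}\label{p:wall}
$J(t)$ converges absolutely and equals $\int_{[R]}\varphi(r)\theta(\omega(r)\Phi)\,dr$ for all $t\ge0$.
\end{prop}

\begin{proof}
\emph{Convergence.} By reduction theory we may take $r=qu\kk$ with $q=nam$. Here $u\in U_x(<0)(\A)$, $\kk\in K_H$ and $a\in T_H(\R_{>0})$. The elements $n$ and $m$ lie in compact subsets of the unipotent radical of $Q_x(\A)$ and of $H_x(\A)$. The measure has polynomial growth in $a$.

If $v$ is the $E_x$-component of $\xi$, then that of $q^{-1}\xi$ is $m^{-1}a^{-1}v$. The definition of $E_x^t$ and the product formula give, for some $c_0>0$,
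\[
\|q^{-1}\xi\|^{c_0}\gg e^{\langle t\chi-x,\log a\rangle}.
\]
Also $\|\xi\|\ll(\|a\|\,\|q^{-1}\xi\|)^C$. Fix $B_0$ so that $\sum_\xi\|\xi\|^{-B_0}<\infty$. Apply Lemma \ref{l:est} at all places, and use the uniform moderate growth of theta series. For all $c,B\ge0$ we obtain
\[
|\cF_{x,\xi}(r)|\ll\|u\|^{-B}\|\xi\|^{-B_0}\|a\|^{C}e^{c\langle x-t\chi,\log a\rangle}\sum_i\sup_{n'\in N_x(\A)}|D_i\varphi(n'r)|,
\]
with $C$ independent of $c$ and $B$.

Put $y=(1+\epsilon)h+x$ with $\epsilon>0$ small. The unipotent radical of the parabolic subgroup $P_y\subset G$ contains $n'n$. Given $\zeta\in\fa$, for large $c$ the weight $\zeta+c(y-t\chi)$ is dominant for some Borel subgroup $B'$ with $T_G\subset B'\subset P_y$. For dominant $\zeta'$, the function $e^{\langle\zeta',H_{B'}(g)\rangle}$ is bounded by a power of the height $\|g\|_{[G]}$ \cite[I.2.2]{MW}. Since $h\perp\fa$, this gives
\begin{equation}\label{e:height}
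e^{\langle\zeta+c(x-t\chi),\log a\rangle}\ll\|n'na\|_{[G]}^{C'}\ll(\|n'r\|_{[G]}\|u\|)^{C''}.
\end{equation}
Use this for finitely many large $\zeta$, choosing first $c$ and then $B$. As $\varphi$ is Schwartz, we get any desired decay in $a$ and $u$.

\emph{Independence of $t$.} Let $x'\to x$ and $\xi'\in\cE_{x'}(k)$. The quotient $\tilde N_x/\tilde N_{x'}$ is a vector group. By Fourier expansion, $\cF_{x',\xi'}=\sum\cF_{x,\xi}$, the sum being over all $\xi\in\tg_x(2)^*(k)$ that agree with $\xi'$ on $\tn_{x'}$. By Lemma \ref{l:weil}, averaging over $[R_x(\ge2)]$ keeps exactly the terms with $\xi\in\cE_x$. These are the points of $\cE_x\cap\cE_{x'}^+$ above $\xi'$.

The group $R_x(\ge2)$ is normal in $Q_{x'}$ and acts trivially on $\cE_{x'}$, so this average may be inserted into $J(t')$. The term of $x'$ becomes
\[
\int_{Q_{x'}(k)\bs R(\A)}\ \sum_{\xi\in(\cE_x\cap\cE_{x'}^{t',+})(k)}\cF_{x,\xi}(r)\,dr.
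\]
By Lemma \ref{l:strat}(b), the sum of these over $x'\to x$ is the term of $x$ in $J(t)$. So $J$ is locally constant, hence constant.

Finally, $\Sigma_0=\{0\}$, $Q_0=R$, the set $\cE_0$ is a point, and $\tilde N_0\subset U$. So $J(0)$ is the stated integral.
\end{proof}

\subsection{Regularisation along the centre}\label{s:reg}
Let $A$ be the identity component of the preimage in $H$ of the centre of $G$. By (D2), $A$ acts on $\rho_H$ with finite kernel. For $0\ne\lambda\in X_*(A)$, the sum $V_{\lambda>0}$ of the positive weight spaces is therefore non-zero. It is isotropic and $R$-stable. Call $\Phi$ \emph{regular} if, for every such $\lambda$, it is killed by all $V_{\lambda>0}(\A)$-invariant continuous linear forms.

Fix an idele $b$ with $|b|\ne1$. By \eqref{e:torus}, $\lambda(b)$ acts on these linear forms by the scalar $\epsilon_\lambda=|\det(\lambda(b)|V_{\lambda>0})|^{1/2}\ne1$. Put
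\[
D=\prod_\lambda(1-\epsilon_\lambda^{-1}\lambda(b)),
\]
with one $\lambda$ for each of the finitely many subspaces $V_{\lambda>0}$. Then $\omega(D)\Phi$ is regular for every $\Phi$. If $A=1$, then $D=1$.

Let $\varphi$ belong to a unitary cuspidal representation $\pi$. For regular $\Phi$ the integral \eqref{e:P} is entire. To see this, write the torus part of $r$ as $aa'$, with $a\in A(\R_{>0})$ and $\log a'\perp X_*(A)$. The cusp form decreases rapidly in $a'$, by the argument for \eqref{e:height} with $x=t=0$, taken modulo the centre. Choose $\lambda$ for $\log a$ as in \eqref{e:ray}, and use a Schr\"odinger model for an $A$-stable Lagrangian containing the positive weight spaces of $a$. The terms of the theta series that are trivial on $V_{\lambda>0}$ vanish. By \eqref{e:torus}, the others have sum $O(\|a\|^{-B}\|a'\|^{C_B})$ for every $B$. This proves the claim.

Replacing $\Phi$ by $\omega(D)\Phi$ multiplies each of the integrals $\cP_\cD$ and $\cZ$ by the same scalar $\hat D(s)$, determined by the central character of $\pi|\cdot|^{s-1/2}$. This scalar is entire, and it is non-zero on $\re s=1/2$ because $\epsilon_\lambda\ne1$. For general $\Phi$ we define
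\[
\cP_\cD(\varphi,s;\Phi)=\hat D(s)^{-1}\cP_\cD(\varphi,s;\omega(D)\Phi).
\]
This is meromorphic, and holomorphic on $\re s=1/2$. The next theorem shows that it does not depend on $D$.

\subsection{Unfolding}
\begin{thm}\label{t:unfold}
For $\re s\gg0$, the adelic integral $\cZ(W_\varphi,s;\Phi)$ converges absolutely and equals $\cP_\cD(\varphi,s;\Phi)$.
\end{thm}

\begin{proof}
Write $r=au\kk$ with $a\in T_H(\A)$ and $u\in U_z(<0)(\A)$. The derivatives of $\varphi$ are bounded. By Lemma \ref{l:est} and \eqref{e:torus}, the integrand, including the modulus, is at most a fixed positive character of $a$ times
\[
|a|^{\re s}\,\|u\|^{-B}\prod_i\|\beta_i(a)\|^{-B}
\]
for every $B$. Since $\chi(\lambda_i)>0$, this is integrable for $\re s\gg0$ and $B$ large.

We may assume that $\Phi$ is regular. Multiply $\varphi|\cdot|^{s-1/2}$ by a smooth compactly supported function of $H_G(g)$. The result is a cuspidal Schwartz function. By dominated convergence, it is enough to prove the identity for such functions. Apply Proposition \ref{p:wall} with $t$ large.

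Let $x\in\Sigma_t$ with $x\ne z$. Then $\|x\|$ is large by Proposition \ref{p:kostant}. Apply \eqref{e:ray} to the weights of $\tg$. It gives $\lambda\ne0$ with
\[
\tg_{\lambda>0}\subset\tg_x(>2)\subset\tn_x\subset\tg_{\lambda\ge0}.
\]
So $\cF_{x,\xi}$ factors through the constant term along $\exp\tg_{\lambda>0}$. If $\lambda$ is not central in $G$, it vanishes by cuspidality. If $\lambda$ is central, it vanishes because $\Phi$ is regular.

For $x=z$, the group $T_H(k)$ acts simply transitively on $\cE_z^t(k)$, and $\cF_{z,\xi_0}(r)=W_\varphi(r)\ell(\omega(r)\Phi)$. This function is left $N_R(\A)$-invariant by Lemma \ref{l:weil}. So the term of $z$ is the zeta integral.
\end{proof}

\section{Unramified computation}\label{s:unr}
In the coordinates $r=au\kk$, the measure on $N_R\bs R$ is $\delta_{N_R}(a)^{-1}da\,du\,d\kk$. We first record that
\begin{equation}\label{e:modulus}
\delta_N(a)^{1/2}\,|\det(a|I_z)|^{1/2}\,\delta_{N_R}(a)^{-1}=|a|^{1/2},\qquad a\in T_H(F).
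\end{equation}
Indeed, $T_H$ acts on $\operatorname{Lie}N$, $I_z$ and $\operatorname{Lie}N_R$ with determinants
\[
[\g]=[\g_0]+2[\mathfrak u],\qquad[\rho_H]+[\g_1],\qquad[\h]+[\mathfrak u].
\]
As an $H$-module, $\g^e\cong\g_0\oplus\g_1$. So the left side of \eqref{e:modulus} is the absolute value of $\frac12([E]-[\h])$, and (D4) applies.

\begin{prop}\label{p:unr}
Let $\nu\notin S$. For normalised unramified data, $\operatorname{vol}R(\mathcal O_\nu)=\operatorname{vol}N_R(\mathcal O_\nu)=1$ and $\re s\gg0$, we have $\cZ(W,s;\Phi)=L(s,\pi_\nu,\tau)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:est}, the integrand vanishes unless $u$ and $a^{-1}\xi_0$ are integral. So we may take $u=1$ and $a=\lambda(\varpi)$ with $\lambda\in\Lambda^+$. Then $\Phi(a^{-1}w_0)=1$. The Casselman--Shalika formula \cite{CS} gives $W(a)=\delta_N(a)^{1/2}\operatorname{tr}(t_{\pi_\nu}|V_\lambda)$, where $t_{\pi_\nu}$ is the Satake parameter. By \eqref{e:torus} and \eqref{e:modulus},
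\[
\cZ(W,s;\Phi)=\sum_{\lambda\in\Lambda^+}\operatorname{tr}(t_{\pi_\nu}|V_\lambda)\,q_\nu^{-\sum_js_j\chi_j(\lambda)}.
\]
By (D1), this is $L(s,\pi_\nu,\tau)$.
\end{proof}

The Tamagawa measure is $(\Delta^S_H)^{-1}$ times the product of the gauge measures in $S$ and the normalised measures outside $S$. So Theorem \ref{t:unfold} and Proposition \ref{p:unr} prove Theorem \ref{t:main}(a).

\section{The local integrals at all places}\label{s:local}
In this section groups denote their points over $F=k_\nu$. For $\tf\in C_c^\infty(G)$ put
\[
W_\tf(g',g)=\int_N\tf(g'^{-1}ng)\psi_N(n)^{-1}dn.
\]

\subsection{Local unfolding}
\begin{prop}\label{p:local}
There is a $k$-rational gauge form on $R$ such that, at every place,
\begin{equation}\label{e:local}
\int_R\tf(r)\langle\omega(r)\Phi,\Phi'\rangle\,dr=\int_{N_R\bs R}\int_{N_R\bs R}W_\tf(r',r)\,\ell(\omega(r)\Phi)\,\overline{\ell(\omega(r')\Phi')}\,dr\,dr'.
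\end{equation}
\end{prop}

\begin{proof}
Fix $k$-bases of $\fr\subset\g$ and of $V$ consisting of eigenvectors for $h$ and $T_H$. They define measures on all the groups below. The values of $\xi$ on the basis vectors outside $\fr$ are coordinates on $\cE$, and they define measures on its coordinate subspaces. Put
\begin{align*}
\mathcal G_{x,\xi}(r',r)&=\int_{\tilde N_x}\tf(r'^{-1}nr)\,\langle\omega(v)\omega(r)\Phi,\omega(r')\Phi'\rangle\,\psi_\xi(n,v)^{-1}dn\,dv,\\
\cF_{x,\xi}(r')&=\int_{R_x(\ge2)\bs R}\mathcal G_{x,\xi}(r',r)\,dr\qquad(\xi\in\cE_x).
\end{align*}
The second integral makes sense by Lemma \ref{l:weil}.

The variety $G/R$ is quasi-affine, since it is affine over the orbit of a highest weight vector of weight proportional to $\kappa(h,\cdot)$. Unipotent orbits in it are therefore closed. So the integral over $r$ has compact support, of size polynomial in $r'$. It follows that $|\cF_{x,\xi}(r')|\ll\|r'\|^C$ uniformly in $\xi$, with $C$ unchanged when $\tf$ and $\Phi'$ are differentiated. Lemma \ref{l:est}, applied in the variables $(\tf,\Phi')$, now shows that $\cF_{x,\xi}(u\kk)$ decreases rapidly in $u\in U_x(<0)$ and in $\xi$.

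Let $x\in\Sigma_t$ be the index of the dense stratum. The map $R_x(<0)\times\cE_x^{t,+}\to\cE$, $(u,\xi)\mapsto u^{-1}\xi$, is injective and dominant, so it is an open immersion. Its Jacobian $j_x(\xi)$ is a homogeneous polynomial on $\cE_x^+$ that does not vanish on $\cE_x^t$. Hence $j_x$ has $x$-weight $0$ and factors through $\cE_x$. Define
\[
J_\nu(t)=\int_{R_x(<0)}\int_{\cE_x}\cF_{x,\xi}(u)\,|j_x(\xi)|\,d\xi\,du.
\]
Under $(\xi,r')\mapsto(m\xi,mr')$ with $m\in R_x(0)$, the three factors $\cF$, $d\xi$ and $|j_x|$ are multiplied by the absolute values of
\[
\det(m|\tn_x/\fr_x(\ge2)),\quad\det(m|\tg_x(2)/\fr_x(2))^{-1},\quad\det(m|\tg_x(>2)/\fr_x(>2)\oplus\fr_x(<0))^{-1}.
\]
The product is the modulus character of $Q_x$. So $J_\nu(t)$ is the integral of a density on $Q_x\bs R$. It can be computed over $U_x(<0)K_H$, and it converges absolutely.

Let $t'$ be close to $t$, and let $x'\to x$ be the index of the dense stratum at $t'$. Let $\xi'\in\cE_{x'}$. Fourier inversion on $\tilde N_x/\tilde N_{x'}$ gives $\mathcal G_{x',\xi'}=\int\mathcal G_{x,\xi}\,d\xi$, over all $\xi\in\tg_x(2)^*$ that agree with $\xi'$ on $\tn_{x'}$. The integrand is a Schwartz function of $\xi$. Integrate in $r$ over $R_{x'}(\ge2)\bs R_x(\ge2)$. By Lemma \ref{l:weil} and a second Fourier inversion, this restricts $\xi$ to the locus $m(\xi)=0$. Integrating over $R_x(\ge2)\bs R$, we get
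\begin{equation}\label{e:fibre}
\cF_{x',\xi'}(r')=\int_{\xi\in\cE_x\cap\cE_{x'}^+,\ \xi\mapsto\xi'}\cF_{x,\xi}(r')\,d\xi.
\end{equation}

Write $R_{x'}(<0)=R^-\ltimes R_x(<0)$ with $R^-\subset R_x(0)$. By Lemma \ref{l:strat}(b), the map $R^-\times(\cE_x\cap\cE_{x'}^+)\to\cE_x$ is birational. By the chain rule its Jacobian is $\pm j_{x'}/j_x$. Make this change of variables in $J_\nu(t)$ and apply \eqref{e:fibre}. The result is $J_\nu(t')$. Hence $J_\nu$ is constant.

The value $J_\nu(0)$ is the left side of \eqref{e:local}. For large $t$ we have $x=z$, and we substitute $\xi=a^{-1}\xi_0$ with $a\in T_H$. This gives
\[
J_\nu(t)=|c|_\nu\int_{N_R\bs R}\cF_{z,\xi_0}(r')\,dr',
\]
where $c\in k^\times$ does not depend on $\nu$. Since $I_z$ is Lagrangian, $\mathcal G_{z,\xi_0}$ is the integrand on the right side of \eqref{e:local}. The left side is linear in the gauge form of $R$ and the right side is quadratic, so a rational rescaling removes $c$.
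\end{proof}

\subsection{Tempered representations}
We use \cite[Lemma 2.14.1]{BP}: the map $\tf\mapsto W_\tf$ extends continuously from $\mathcal C^w(G)$ to the weak Schwartz space of $(N\bs G)^2$. Thus, in each variable, $W_\tf$ and its derivatives are bounded on $T_GK_G$ by $\delta_N^{1/2}(1+\log\|\cdot\|)^d$ for some $d$, continuously in $\tf$.

For a function $W$ with these bounds, Lemma \ref{l:est} and \eqref{e:modulus} give, for every $B$,
\begin{equation}\label{e:major}
|W(au\kk)\,\ell(\omega(au\kk)\Phi)|\,\delta_{N_R}(a)^{-1}\ll|a|^{1/2}(1+\log\|a\|)^d\,\|u\|^{-B}\prod_i(1+|\beta_i(a)|)^{-B}.
\end{equation}
The implied constant is a continuous seminorm of the data. Now $|a|^s=\prod_i|\beta_i(a)|^{\sum_js_j\chi_j(\lambda_i)}$, and these exponents have positive real part when $\re s>0$. So $\cZ(W,s;\Phi)$ converges absolutely and is holomorphic for $\re s>0$.

Applying \eqref{e:major} in both variables shows that the right side of \eqref{e:local} is continuous on $\mathcal C^w(G)$. Since $C_c^\infty(G)$ is dense, this defines the regularised integral over $R$. Take $\tf=\langle\pi_\nu(\cdot)\varphi,\varphi\rangle$ with $\pi_\nu$ tempered. Then $W_\tf(r',r)=W_\varphi(r)\overline{W_\varphi(r')}$ if $\pi_\nu$ is generic, and $W_\tf=0$ otherwise. This proves Theorem \ref{t:main}(b), apart from the non-vanishing.

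\subsection{Non-vanishing}
The test vectors below are concentrated at a large multiple of $\xi_0$. They are modelled on Howe vectors and on the microlocal vectors of Nelson and Venkatesh \cite{NV}.

\begin{prop}
If $\pi_\nu$ is tempered and generic and $\re s>0$, then $\cZ(\cdot,s;\cdot)\ne0$.
\end{prop}

\begin{proof}
Let $\cL$ be the product of $\ell$ and the Whittaker functional of $\pi_\nu|\cdot|^{s-1/2}$, so that $\cZ(\bv)=\int_{N_R\bs R}\cL(r\bv)\,dr$. Fix a pure tensor $\bv$ with $\cL(\bv)=1$. All degrees in this proof are $z$-degrees, and $|\cdot|$ is the ordinary absolute value if $F=\mathbb C$.

\emph{Step 1.} Put $\varrho(r)=\operatorname{dist}(\xi_0,r^{-1}(\xi_0+\tn_z^\perp))$. We claim that $\varrho(r_n)\to0$ implies $r_n\to1$ in $N_R\bs R$.

Write $r_n=a_nu_n\kk_n$. By Lemma \ref{l:est}(a), we may assume that $u_n\kk_n\to r'$ and $a_n^{-1}\xi_0\to\xi'\in\cE_z$. Then $r'\xi_0$ is a point of $\cE_z^+$ above $\xi'$. It also lies in the stratum of $z$, for large $t$. The uniqueness of the nearest point in Lemma \ref{l:strat} gives $r'\in Q_z$ and $\xi'\in T_H\xi_0$. So $a_n$ converges to some $a'$, and $a'r'\in N_R$. This proves the claim.

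The map $Y\mapsto Y\xi_0|_{\tn_z}$ is injective on $\fr_z(\le0)$, because $\xi_0$ has finite stabiliser. Hence $\varrho(\exp Y)\asymp|Y|$ for small $Y\in\fr_z(\le0)$.

\emph{Step 2.} Let $y\in F^\times$ be large. Let $\delta$ multiply $\tg_z(j)$ by $y^{4(j-2)}$ and fix the centre of $\mathcal H(V)$. Let $r\mapsto r_y$ be the automorphism of $R$ that multiplies $\fr_z(j)$ by $y^{4j}$. Then $r_y\delta=\delta r$ on the Lie algebra of $G\times\mathcal H(V)$. Choose a product function $b\in C_c^\infty(\tg)$ with $\hat b\ge0$ and $\hat b(0)>0$, and put
\[
\bv_y=\int_{\tg}b(X)\,\psi(-y\xi_0(X))\exp(y\delta X)\bv\,dX.
\]
The element $\exp(y\delta X)$ is the image of $\exp(y^{-7}X)$ under the automorphism that multiplies degree $j$ by $y^{4j}$. For bounded $X$ and $X'$, the Campbell--Hausdorff formula therefore gives
\begin{align}
\exp(y\delta X)\exp(y\delta X')&=\exp\big(y\delta(X+X'+O(y^{-7}))\big),\label{e:bch}\\
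\exp(y\delta X)&=n\,g.\label{e:iw}
\end{align}
In \eqref{e:iw}, $g=1+O(y^{-7})$, and $n$ lies in the product of $\tilde N_z$ and the centre of $\mathcal H(V)$. It acts on $\cL$ by $\psi(y\xi_0(X)+O(y^{-6}))$. Here $\xi_0$ takes the value $1$ on that centre.

\emph{Step 3.} Fix a small $\epsilon>0$. Let $\Omega_y\subset N_R\bs R$ be the set of points $r=\exp(Y/y)$ with $Y\in\fr_z(\le0)$ and $|Y|\le|y|^\epsilon$. By Step 1, $|y|\varrho(r)\gg|y|^\epsilon$ outside $\Omega_y$.

Suppose that $F$ is non-archimedean. By \eqref{e:bch}, for $X$ in a fixed lattice the vector $\bv_y$ is an eigenvector of $\exp(y\delta X)$ with eigenvalue $\psi(y\xi_0(X))$. As in Lemma \ref{l:est}(b), it follows that $\cL(r_y\bv_y)=0$ outside $\Omega_y$.

Suppose that $F$ is archimedean. For a unit vector $X$, the operator $y\delta X-d\psi(y\xi_0(X))$ takes $\bv_y$ to a vector of the same form, with $b$ replaced by a function in a bounded subset of $C_c^\infty(\tg)$. A given seminorm of such vectors is $O(|y|^C)$, with $C$ independent of the bounded subset. Apply this operator $B$ times as in Lemma \ref{l:est}(b), and use \eqref{e:major}. The integral of $|\cL(r_y\bv_y)|$ outside $\Omega_y$ is then $O(|y|^{C'-\epsilon B})$ for every $B$.

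On $\Omega_y$ we have $r_y=1+O(|y|^{\epsilon-1})$. Move $r_y$ past $\exp(y\delta X)$ and use \eqref{e:iw}. This gives
\[
\cL(r_y\bv_y)=\int b(X)\,\psi\big(y(r^{-1}\xi_0-\xi_0)(X)\big)\,dX+O(|y|^{\epsilon-1})=\hat b(Y\xi_0)+O(|y|^{2\epsilon-1}).
\]
For $\epsilon$ small, we conclude that $\cZ(\bv_y)$ is a fixed power of $|y|$ times
\[
\int_{\fr_z(\le0)}\hat b(Y\xi_0)\,dY+o(1).
\]
The integral converges and is positive. So $\cZ(\bv_y)\ne0$ for large $y$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(c) and Corollary \ref{c:main}}
By part (b), the local integrals in part (a) are holomorphic for $\re s>0$, and they can be made non-zero at any given point. So $L^S(s,\pi,\tau)$ continues meromorphically to this region and is holomorphic on $\re s=1/2$. Thus (a) holds at $s=1/2$.

By the definition of $C^S_\pi$, we have $\prod_{\nu\in S}W_\nu=c\prod_{\nu\in S}W_{\varphi_\nu}$ with $|c|^2=C^S_\pi$. Since $\pi$ is unitary, $L^S(1/2,\pi,\tau^\vee)$ is the complex conjugate of $L^S(1/2,\pi,\tau)$. Taking squared absolute values in (a) and applying (b) proves (c).

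Corollary \ref{c:main}(a) follows, because tempered unramified $L$-factors are finite and non-zero at $1/2$. The formula in Corollary \ref{c:main}(b) follows from (c) and \eqref{e:LM}. Conversely, both sides of \eqref{e:LM} are unchanged by unitary twists, and $L^S(1/2+iu,\pi,\tau)\ne0$ for some $u$. For that twist we may cancel the $L$-value and the local factors, which gives \eqref{e:LM}. \qed

\section{Relation with earlier work}\label{s:rel}
A mirabolic Eisenstein series is the Mellin transform, along the centre, of a theta series with its zero term removed. For regular $\Phi$ the zero terms vanish. So, up to the normalisation of centres and parameters, \eqref{e:P} specialises to the integrals of \cite{Loh}. For the other rows it is the period of \cite{MWZ}, whose relation to classical Rankin--Selberg integrals is recorded in \cite[Appendix A]{Loh}. For individual rows, Theorem \ref{t:main}(a) is thus due to Loh and to the authors cited there, in some cases under a condition on central characters. The uniform proof is new.

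The idea that unfolding is a local isometry, and so transfers period formulas from the Whittaker model, is due to Sakellaridis and Venkatesh \cite[\S\S9.5, 18.4]{SV}. They carry it out by successive Fourier transforms in examples that include the classical Rankin--Selberg integrals. For the periods of $\GL_m\times\GL_n$, results like (b) and (c) also belong to the split case of the Gan--Gross--Prasad theory; see \cite{Zh,BLX}. The shape of \eqref{e:local} and the use of $\mathcal C^w$ follow Beuzart-Plessis \cite{BP}.

Deforming the grading of a Whittaker pair is an idea of Gomez, Gourevitch and Sahi \cite{GGS}. Here the path of the deformation is chosen by invariant theory. Proposition \ref{p:kostant} was suggested by Teleman's description of Coulomb branches of polarised representations \cite{Te}. An identity of the form (D4) occurs in Knop's work on multiplicity free spaces \cite{Kn}.

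\appendix
\section{Multiplicity free representations}\label{s:app}
We check admissibility for the rows of \cite[Tables 2 and 3]{Loh}, using the labels there. Those quadruples are given up to centres and isogeny. As in \cite[\S4]{BZSV}, we normalise $H$ so that $X_*(T_H)$ is the lattice spanned by the highest weights of $\operatorname{Sym}\tau$. Write $T(X)=X\oplus X^*$.

\subsection{Five shapes}
In the table, $a,b,c$ are the standard cocharacter coordinates of the factors of $H$, and $|a|=\sum a_i$. A relation between such sums is imposed on the determinants of the factors. For $\GSp_4$ the coordinates are $(c_1,c_2,|a|-c_2,|a|-c_1)$, so the similitude is the determinant of the first factor. Trivial summands of $E$ are omitted. The $\beta_i$ are the differences of neighbouring terms in the inequalities, and each maximum gives two of them.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
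\begin{tabular}{lllll}
\hline
&$H$&$E$&$\Lambda^+$&$\chi$\\\hline
I&$\GL_n$&$\mathfrak{gl}_n\oplus T(\st_a)$&$a_1\ge\dots\ge a_n\ge0$&$|a|$\\\hline
II&$\GL_p\times\GL_q$,&$T(\st_a\otimes\st_b^*)\oplus T(\st)$&$a_1\ge b_1\ge a_2\ge\dots\ge0$&$|a|$\\
&$q\in\{p-1,p\}$&&&\\\hline
III&$\GL_2^3$,&$\st_a\otimes\st_b\otimes\st_c^*$&$a_1+b_1\ge c_1\ge\max(a_1+b_2,a_2+b_1)$,&$|c|$\\
&$|c|=|a|+|b|$&$\oplus\,T(\st_a)\oplus T(\st_b)$&$a_2\ge0$, $b_2\ge0$&\\\hline
IV&$\GL_4\times\GSp_4$&$\wedge^2\st_a\otimes\st_c^*\oplus T(\st_a)$&$a_1+a_2\ge c_1\ge a_1+a_3\ge c_2$,&$|a|$\\
&&&$c_2\ge\max(a_1+a_4,a_2+a_3)$, $a_4\ge0$&\\\hline
V&$\GL_3\times\GL_4$,&$T(\st_c\otimes\st_a^*)$&$c_2\ge a_1\ge c_3\ge a_2\ge c_4\ge a_3$,&$|a|$\\
&$|c|=2|a|$&$\oplus\,\wedge^2\st_c\otimes\det_a^{-1}$&$c_1+c_4\ge|a|$&\\\hline
\end{tabular}
\end{center}

In II, $\st$ belongs to the factor that carries the last coordinate of the chain. Shape V has a variant V$'$, in which $\GL_4$ is replaced by $\GSp_4$, and the last summand and the last inequality are dropped.

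One further operation is needed, which we denote by $*$. Suppose that a factor $\GL_2$, with coordinates $a$, contributes $T(\st_a)$ and the inequality $a_2\ge0$. Add a factor $\GL_2$ with coordinates $a'$ and $|a'|=|a|$. Replace $T(\st_a)$ by $\st_a\otimes\st_{a'}^*\oplus T(\st_{a'})$, and replace $a_2\ge0$ by $a_2\ge a_2'\ge0$. This describes the passage from $\GL_m$ to $\GSp_{2m}$ in $G^\vee$: the weight $(a_1,a_2)$ is replaced by the weights $(a_1-a_2',a_2-a_2')$.

In each shape the $\beta_i$ form a basis of $X^*(T_H)$ and are weights of $E$, which is (D2). The inequalities fix the sign of every weight, so (D4) is a direct summation:
\begin{itemize}
\item In I, $[\mathfrak{gl}_n]=[\h]$ and $[T(\st_a)]=|a|$.
\item In II, $\sum_{i,j}|a_i-b_j|-[\h]$ is $|a|-|b|$ if $q=p$, and $0$ if $q=p-1$.
\item In III and IV, the first summand of $E$ contributes exactly $[\h]$.
\item In V, the two summands contribute $3c_1+3c_2+c_3-c_4-2a_2-4a_3$ and $2c_1-|a|$, while $[\h]=3c_1+c_2-c_3-3c_4+2a_1-2a_3$. Passing to V$'$ lowers $[E]$ and $[\h]$ by the same amount.
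\item The operation $*$ adds $a_1'-a_2'$ to both $[E]$ and $[\h]$.
\end{itemize}

\subsection{The rows}
The decompositions of $\operatorname{Sym}\tau$ are classical \cite{BR,Le}; for IV and V see also \cite[Lemma 6.3]{Loh}. They give (D1) with the following highest weights, where $\varpi_i$ are the fundamental weights. In the rows that list generators, the $i$-th generator has degree $i$.

\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline
Row&Shape&Highest weights\\\hline
(2.1), (2.4)&I&$(a;a)$\\
(2.2)&I&$(a_1,a_1,a_2,a_2,\dots)$\\
(2.5)&I, $n=1$&generator $\varpi_1$\\
(2.7); $\Spin_7$; $\Spin_{10}$&I, $n=2$&generators $(\varpi_1,0)$; $(\varpi_3,0)$; $(\varpi_5,\varpi_1)$\\
(2.10)&I, $n=3$&generators $(\varpi_1,\varpi_6,0)$\\
$\GSp_{2m}\times\GL_2$&I$^*$&$(a_1-a_2',a_2-a_2';a)$\\
$\Spin_9$&I$^*$&$(a_1-a_2)\varpi_4+(a_2-a_2')\varpi_1$\\
$\GSp_4\times\GL_n$, $n\ge4$&IV&$(c_1+c_2-|a|,c_1-c_2;a)$\\
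$\GSp_{2m}\times\GL_3$&V (V$'$ if $m=2$)&$((c_1+c_i-|a|)_{i=2,3,4};a)$\\
(22.2)&II&$(a_1,b_1,a_2,b_2,\dots)$\\
(22.3), (22.4), S10+S11&II&$(b;a)$\\
(22.5), S10+S14&II$^*$&from the previous row by $*$\\
S11+S11&III&$(a;c;b)$\\
S11+S14; S14+S14&III$^*$; III$^{**}$&from the previous row by $*$\\
(22.1)&III&$(c_1-a_2-b_1)\varpi_1+(a_1+b_1-c_1)\varpi_3$\\
&&$\quad+(c_1-a_1-b_2)\varpi_4$\\\hline
\end{tabular}
\end{center}

The module $E$ is determined by $E\oplus\h\cong\rho_H\oplus\g^e$. The Clebsch--Gordan rule gives the following centralisers.
\begin{itemize}
\item For $[m-n,1^n]$ in $\mathfrak{gl}_m$: $\mathfrak{gl}_n\oplus T(\st)\oplus\mathbf1^{m-n}$.
\item For $[2m-2n+1,1^{2n}]$ in $\mathfrak{so}_{2m+1}$: $\mathfrak{so}_{2n}\oplus\st\oplus\mathbf1^{m-n}$.
\item For $[2^m]$ and $[2^m,1]$: $2\mathfrak{gl}_m$ and $2\mathfrak{gl}_m\oplus T(\st)\oplus\mathbf1$.
\item For $[2n-3,1^3]$ and $[3^2]$: $2\mathfrak{sl}_2\oplus\mathbf1^{n-2}$ and $2\mathfrak{sl}_2\oplus\mathbf1$.
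\item For $[3^2,1^2]$: $2\mathfrak{sl}_2\oplus\mathfrak{sl}_2'\oplus\st\otimes\st'\oplus\mathbf1$.
\item For $[4^2,1^2]$: $2\mathfrak{sl}_2\oplus T(\st)\oplus\mathbf1^3$.
\item For $[2^2,1^4]$: $\mathfrak{sl}_2\oplus\mathfrak{sl}_2'\oplus\mathfrak{sl}_2''\oplus\st\otimes\st'\otimes\st''\oplus\mathbf1$.
\end{itemize}
For the orbit $D_4$ in $\mathfrak e_6$, the centraliser is $2\mathfrak{sl}_3\oplus\mathbf1^2$. Adding the centre of $\g$ and the representation $\rho_H$ gives the stated $E$, and counting dimensions gives (D3). For example, for $\GSp_4\times\GL_n$ we have $\dim E=29+n$, $\dim H=26$ and $\operatorname{rank}G=3+n$.

Finally we justify \eqref{e:torus}. In every row, $V$ is a sum of polarised representations and at most one tensor product of a symplectic space with a split quadratic space of even dimension. So the metaplectic cover splits. The right side of \eqref{e:torus} defines an action that does not depend on $I$, by partial Fourier transform. Any splitting therefore differs from it on $T_H$ by a Weyl-invariant automorphic character. Every root of $H$ is primitive in $X^*(T_H)$, so this character is trivial on the coroots. It extends to $H$, and twisting by its inverse gives \eqref{e:torus}.

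\end{document}
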